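\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Roman{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Hr}{\widetilde H}
\newcommand{\gh}{\widehat g}
\newcommand{\BSPL}{\mathrm{BSPL}}

\title{Topological finiteness in the middle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a triangulated manifold of dimension $2k-1$, and forget everything about it except its last $g$-number $g_k$. How much of its topology can still be recovered?

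For $3$-manifolds, Swartz showed that only finitely many possibilities remain. In higher dimensions this fails in general. We prove a stability form of the generalized lower bound theorem in the middle degree: outside a set of $O(g_k)$ vertices, a triangulated $(2k-1)$-manifold is the boundary of a stacked one. Here $g_k$ is corrected by the Betti numbers below the middle. This has the following consequences.
\begin{enumerate}
\item Only finitely many $(k-2)$-connected closed PL $(2k-1)$-manifolds have a triangulation with $g_k$ below a given bound. For $k\equiv1 \pmod 4$ one Pontryagin class is assumed to vanish, and neither hypothesis can be dropped. In particular, $g_3$ determines a simply connected $5$-manifold up to finite ambiguity.
\item For all orientable manifolds, the corrected $g_k$ bounds the order of the middle torsion and the simplicial volume, regardless of the number of vertices.
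\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{What the $g$-numbers measure}
The generic Lefschetz theorem for spheres \cite{Adi,PP,APP,KX} identifies the numbers $g_k$ as primitive Betti numbers. Among its applications, \cite{Adi} treats $g_k$ as a measure of topological complexity. Indeed, $g_k$ bounds the Betti numbers of induced subcomplexes of a sphere, and it enters the bounds of Kalai and K\"uhnel on the Betti numbers of a manifold.

Betti numbers are a coarse measure, and for $k=2$ much more is true. Swartz proved that in each dimension, only finitely many closed PL manifolds have a triangulation with $g_2$ below a given bound \cite{Swartz}. Kalai raised the corresponding problem for $g_3$. Adiprasito and Benedetti answered it by producing infinitely many homology spheres with $g_3=0$ in every dimension at least five \cite{AB}. Their examples are not simply connected, and so they do not decide whether the failure is confined to low-dimensional homotopy.

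We treat this question in the middle degree, that is, for $g_k$ in dimension $2k-1$. Manifolds are closed, connected and PL unless stated otherwise, and triangulations are combinatorial.

\begin{mthm}[Finiteness]\label{main}
Let $k\ge3$ and $m\ge 0$. Up to PL homeomorphism, there are only finitely many manifolds $M$ of dimension $2k-1$ such that
\begin{enumerate}
\item $M$ is $(k-2)$-connected,
\item if $k\equiv 1\pmod 4$, the rational Pontryagin class $p_{(k-1)/4}(M)$ vanishes, and
\item $M$ has a triangulation with $g_k\le m$.
\end{enumerate}
\end{mthm}

The theorem becomes false if (1) is weakened to $(k-3)$-connectivity, or if (2) is omitted; see Section~\ref{sec:sharp}. Condition (2) is empty in dimensions $5$ and $7$, and for rational homology spheres.

\subsection{Why the middle degree? Limits of counting in links}
Swartz's argument, like the bounds on exceptional vertex sets in \cite{Adi}, involves McMullen's identity for a pure $(d-1)$-complex $M$:
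\begin{equation}\label{eq:mcm}
\sum_{v} g_j(\lk_v M)\ =\ (j+1)g_{j+1}(M)+(d+1-j)g_j(M).
\end{equation}
Below the middle degree, a small $g_k$ forces $g_k=0$ in most vertex links. The generalized lower bound theorem of Murai and Nevo \cite{MN} then describes these links.

For $d=2k$ this gives nothing. Every sphere of dimension $2k-2$ has $g_k=0$ by the Dehn--Sommerville relations, whether or not it is stacked. We therefore need a local invariant that is not a face number.

\subsection{Stability of the lower bound theorem}
For a complex $Y$, let $\tilde b_i(Y)$ denote the reduced Betti numbers over $\F_2$. For a triangulated $(2k-1)$-manifold $M$, set
\[
\chi_k(Y):=\sum_{i=-1}^{k-2}(-1)^{k-2-i}\,\tilde b_i(Y),\qquad
\gh_k(M):=g_k(M)+\binom{2k+1}{k}\chi_k(M).
\]
Thus $\gh_k=g_k$ if $M$ is $(k-2)$-connected. The \textbf{hull} $\widehat Y$ of $Y$ is the complex of those sets of vertices whose subsets of cardinality at most $k$ are all faces of $Y$. We write $Y[B]$ for the subcomplex induced on a set $B$.

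\begin{mthm}[Stability]\label{stab}
Let $M$ be a triangulated $(2k-1)$-manifold, $k\ge 3$. With at most
\[(4k+6)\,\gh_k(M)\]
exceptions, the vertices $v$ of $M$ have the following properties.
\begin{enumerate}
\item $T_v:=\lk_v\widehat M$ is an integral homology ball with boundary $\lk_vM$.
\item Every face of $T_v$ with at most $k$ vertices lies in $\lk_v M$.
\item Over every field, $\Hr_i(T_v[B])=0$ for all $i\ge k-1$ and all $B$.
\end{enumerate}
\end{mthm}

For spheres with $g_k=0$, this is the local form of the theorem of Murai and Nevo.

\subsection{Key ideas}
\begin{enumerate}
\item Averaging the Morse equalities over all orderings of the vertices writes $\gh_k$ as a sum of nonnegative local terms. The averaging is due to Bagchi and Datta \cite{BD}. Its combination with the Lefschetz property is due to Murai \cite{Murai} and Murai--Novik \cite{MNov}. We keep track of the error terms.
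\item In a vertex link, the middle Lefschetz map is invertible, and dividing by it turns linear forms into endomorphisms. One error term is computed by their commutators, much as in Strassen's lower bounds for tensor rank \cite{Strassen}. It is either zero or at least a constant depending only on $k$. If it is zero, the link is stacked.
\item The remaining vertices span a complex of bounded size, but their links may be arbitrarily large. Alexander duality bounds the homology of these links after the stacked part is cut away, and this suffices to control signatures.
\end{enumerate}

\subsection{Applications to torsion and volume}
The following bounds need no connectivity assumption. We write $\|M\|$ for the simplicial volume.

\begin{mcor}\label{cor}
Let $M$ be an orientable triangulated $(2k-1)$-manifold, $k\ge3$, and let $s=(4k+6)\gh_k(M)$. Then
\[
|\Tors H_{k-1}(M;\Z)|\ \le\ (k+1)^{\frac12\binom sk}
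\qquad\text{and}\qquad
\|M\|\ \le\ 3\binom{s}{2k}.
\]
\end{mcor}

For instance, a simply connected $5$-manifold with $H_2\cong(\Z/p)^2$ needs $g_3\ge c(\log p)^{1/3}$, although its Betti numbers over every field are at most $2$. By Gromov--Thurston proportionality \cite{Gromov} and Wang's theorem \cite{Wang}, the second inequality leaves only finitely many orientable hyperbolic $(2k-1)$-manifolds with bounded $\gh_k$.

\subsection{Future directions}
Our results stop short in two respects.
\begin{itemize}
\item The number of exceptional vertices is linear in $\gh_k$, but the bounds on $\|M\|$ and on the logarithm of the torsion are only polynomial. Are they linear as well?
\item We use the Lefschetz theorem for the vertex links in characteristic two. In characteristic zero it can fail for rational homology spheres whose links have two-torsion; see the example of Adiprasito and Hakavuori \cite[Appendix B]{AH}. We do not settle whether such singular spheres satisfy $g_k\ge0$.
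\end{itemize}

\section{Design of the paper}
Section~\ref{sec:basic} collects the results we quote. Section~\ref{sec:comm} splits $\gh_k$ into local terms and relates them to commutators. Section~\ref{sec:fill} constructs the fillings and proves Theorem~\ref{stab}. Section~\ref{sec:core} assembles them, deduces Corollary~\ref{cor} and bounds the Pontryagin class. Theorem~\ref{main} is proved in Section~\ref{sec:fin}.

\section{Basic notions}\label{sec:basic}

\subsection{Complexes and face rings}
All complexes contain the empty face, and $\Hr_{-1}(\{\emptyset\})$ has rank one. For a $(d-1)$-complex $Y$ we set
\[\sum_j h_jt^j=\sum_{\sigma\in Y}t^{|\sigma|}(1-t)^{d-|\sigma|},\qquad g_j=h_j-h_{j-1}.\]
A \textbf{missing face} is a minimal nonface. A pure complex $T$ is a \textbf{homology ball} with boundary $L$ if $L$ is a homology sphere of codimension one, the link in $T$ of each face of $L$ is acyclic, and the link of each other face has the homology of a sphere of its dimension.

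Let $\K[Y]=S/I_Y$ be the face ring, where $S$ is the polynomial ring on the vertices. We use three standard facts \cite{Stanley,Lee}.
\begin{itemize}
\item Hochster's formula:
\[\dim\mathrm{Tor}^S_i(\K[Y],\K)_{i+j}=\sum_{|B|=i+j}\dim\Hr_{j-1}(Y[B];\K).\]
\item If $Y$ is Cohen--Macaulay, then the component of its canonical module $\omega_Y$ in the squarefree degree $\sigma\in Y$ has the dimension of the top homology of $\lk_\sigma Y$.
\item If $\dim Y=d-1$, then the degree $d$ part of an Artinian reduction of $\K[Y]$ is isomorphic to $\Hr^{d-1}(Y;\K)$.
\end{itemize}

\subsection{Lefschetz and regularity}
Linear forms are \textbf{generic} if their coefficients are algebraically independent over the prime field.

\begin{thm}[\cite{PP,APP,KX}]\label{lef}
Let $L$ be an $\F_2$-homology sphere of dimension $2k-2$. Let $\Theta=(\theta_1,\dots,\theta_{2k-1})$ and $\ell$ be generic linear forms over a field $\K$ of characteristic two, and let $\A=\K[L]/(\Theta)$. Then $\ell:\A^j\to\A^{j+1}$ is injective for $j\le k-1$, and bijective for $j=k-1$.
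\end{thm}

\begin{thm}[Bayer--Stillman {\cite[Theorem 1.10]{BS}}]\label{bs}
Let $I\subset S$ be generated in degrees at most $k$, over an infinite field, and let $y_1,\dots,y_r$ be linear forms. Assume that multiplication by $y_i$ is injective on the degree $k$ part of $S/(I,y_1,\dots,y_{i-1})$ for each $i$, and that $S/(I,y_1,\dots,y_r)$ vanishes in degree $k$. Then $S/I$ has Castelnuovo--Mumford regularity at most $k-1$.
\end{thm}

\subsection{$L$-classes}
A closed oriented polyhedral rational homology manifold $P$ has classes $\mathcal L_j(P)\in H_j(P;\Q)$, defined by Thom \cite{Thom}, see also \cite[\S20]{MS}. If $\varphi:P\times S^a\to S^{j+a}$ is a PL map, and $u$ is the fundamental cohomology class of the target, then almost every fiber of $\varphi$ is a rational homology manifold of signature $\langle\varphi^*u,\mathcal L_j(P)\times[S^a]\rangle$. The image of $\mathcal L_j(P)$ under a map $P\to Y$ is invariant under oriented bordism over $Y$. For PL manifolds, these classes are Poincar\'e dual to the Hirzebruch polynomials in the Pontryagin classes.

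\section{Random orderings and commutators}\label{sec:comm}

\subsection{Splitting $\gh_k$ into local terms}
Let $M$ be a triangulated $(2k-1)$-manifold. Give the vertices independent uniform times in $[0,1]$. Let $M_{<v}$ be the subcomplex induced on the vertices earlier than $v$, define $M_{\le v}$ similarly, and let $L_v^-=\lk_vM\cap M_{<v}$. The number of \textbf{births} at $v$ is
\[
\beta(v):=\dim\ker\big[\Hr_{k-2}(L_v^-;\F_2)\to\Hr_{k-2}(M_{<v};\F_2)\big].
\]
By Mayer--Vietoris, adding $v$ raises $\tilde b_{k-1}$ by at most $\beta(v)$. Hence
\begin{equation}\label{eq:betti}
\tilde b_{k-1}(M)\le\sum_v\beta(v).
\end{equation}

Put $q=1-p$. For a $(2k-2)$-sphere $L$, let $L[p]$ be the random induced subcomplex that keeps each vertex independently with probability $p$. The \textbf{defect} of $L$ is
\[
\delta(L):=\int_0^1\Big(\sum_{j=0}^{k-1}(-1)^{k-1-j}g_j(L)\,p^jq^{2k-j}-\E\,\chi_k(L[p])\Big)\,dp .
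\]

\begin{prp}\label{split}
We have
\[\gh_k(M)=\binom{2k+1}{k}\sum_v\big(\delta(\lk_vM)+\E\,\beta(v)\big).\]
\end{prp}

\begin{proof}
Truncating the Mayer--Vietoris sequence of $M_{\le v}=M_{<v}\cup (v*L_v^-)$ gives
\[\chi_k(M_{\le v})-\chi_k(M_{<v})=\beta(v)-\chi_k(L_v^-).\]
Since $\chi_k(\{\emptyset\})=(-1)^{k-1}$, it follows that
\begin{equation}\label{eq:a}
\chi_k(M)-(-1)^{k-1}=\sum_v\big(\E\,\beta(v)-\E\,\chi_k(L_v^-)\big).
\end{equation}
Conditioned on $v$ having time $p$, the complex $L_v^-$ is distributed as $(\lk_vM)[p]$.

Next, $\int_0^1p^jq^{2k-j}dp=\big((2k+1)\binom{2k}{j}\big)^{-1}$. With $\gamma_j=g_j(M)/\binom{2k+1}{j}$, Identity~\eqref{eq:mcm} therefore reads
\[\sum_vg_j(\lk_vM)\int_0^1p^jq^{2k-j}dp=\gamma_{j+1}+\gamma_j.\]
The sum of these over $j\le k-1$, with signs $(-1)^{k-1-j}$, is $\gamma_k+(-1)^{k-1}$. Add this to \eqref{eq:a}.
\end{proof}

\subsection{The gap lemma}
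Let $L$, $\A$ and $\ell$ be as in Theorem~\ref{lef}. For $y\in\A^1$, define
\[X_y:=\ell^{-1}y\ :\ \A^{k-1}\longrightarrow\A^{k-1}.\]
We call $L$ \textbf{commutative} if these endomorphisms commute pairwise.

\begin{lem}\label{gap}
We have $\delta(L)\ge0$. If $L$ is not commutative, then
\[\binom{2k+1}{k}\,\delta(L)\ \ge\ \frac1{4k+6}.\]
\end{lem}

\begin{proof}
Let $L$ have $n$ vertices, so that $U=\A^1$ has dimension $r=n-2k+1$. As $\Theta$ is a regular sequence, the Koszul complex
\[\partial:\ \Lambda^iU\otimes\A^j\longrightarrow\Lambda^{i-1}U\otimes\A^{j+1}\]
computes $\mathrm{Tor}^S(\K[L],\K)$. Let $\rho_i$ be the rank of $\partial$ on $\Lambda^iU\otimes\A^{k-1}$. In each total degree $i+j$, truncate the complex at $j=k-1$, take the Euler characteristic, and weight it by $p^{i+j}q^{n-i-j}$. Hochster's formula gives
\begin{equation}\label{eq:b}
\E\,\chi_k(L[p])=\sum_{j=0}^{k-1}(-1)^{k-1-j}h_j\,p^jq^{2k-1-j}-\sum_i\rho_i\,p^{i+k-1}q^{n-i-k+1}.
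\end{equation}

Write $U=\K\ell\oplus U'$, and let $\nabla=\ell^{-1}\partial$, an endomorphism of $\Lambda U'\otimes\A^{k-1}$. Identify $\A^k$ with $\A^{k-1}$ by means of $\ell$. For $a\in\Lambda^{i-1}U'\otimes\A^{k-1}$ and $b\in\Lambda^iU'\otimes\A^{k-1}$, the map $\partial$ then sends $\ell\wedge a+b$ to $(a+\nabla b)-\ell\wedge\nabla a$. Consequently,
\[
\rho_i=\binom{r-1}{i-1}h_{k-1}+\rho_i',\qquad \rho_i':=\rk\big(\nabla^2|_{\Lambda^iU'\otimes\A^{k-1}}\big).
\]
The first summands contribute $h_{k-1}p^kq^k$ to the last sum in \eqref{eq:b}. Multiplying by $p+q=1$, we also see that
\[
\sum_{j=0}^{k-1}(-1)^{k-1-j}h_j\,p^jq^{2k-1-j}=h_{k-1}p^kq^k+\sum_{j=0}^{k-1}(-1)^{k-1-j}g_j\,p^jq^{2k-j}.
\]
Hence
\[\delta(L)=\int_0^1\sum_i\rho_i'\,p^{i+k-1}q^{n-i-k+1}\,dp\ \ge\ 0.\]

Suppose that $L$ is not commutative. Since $X_\ell$ is the identity, there are $y,y'\in U'$ with $[X_y,X_{y'}]\ne0$. Write $U'=\K y\oplus\K y'\oplus U''$. For $\eta\in\Lambda^{i-2}U''$, the component of $\nabla^2(y\wedge y'\wedge\eta\otimes a)$ in $\Lambda^{i-2}U''\otimes\A^{k-1}$ is $\pm\eta\otimes[X_y,X_{y'}]a$. Therefore $\rho_i'\ge\binom{r-3}{i-2}$, and
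\[
\delta(L)\ge\int_0^1p^{k+1}q^{k+1}dp=\frac{1}{(4k+6)\binom{2k+1}{k}}.\qedhere
\]
\end{proof}

What matters here is that the gap does not depend on the size of $L$.

\section{Filling commutative spheres}\label{sec:fill}

\subsection{From commutativity to a ball}

\begin{prp}\label{ball}
Let $L$ be a commutative PL sphere of dimension $2k-2$, and let $T=\widehat L$. Then $T$ is an integral homology ball with boundary $L$. Over every field, $\Hr_i(T[B])=0$ for all $i\ge k-1$ and all $B$.
\end{prp}

\begin{proof}
The ideal $I_T$ is generated by the elements of $I_L$ of degree at most $k$. In particular, the face rings of $T$ and $L$ agree up to degree $k$. Put $g(t)=\sum_{j<k}g_j(L)t^j$.

\emph{Step 1: $T$ is Cohen--Macaulay in characteristic two.}
Extend $\A^0\oplus\dots\oplus\A^k$ by a copy of $\A^{k-1}$ in degree $k+1$. Let a linear form $y$ act from degree $k$ to degree $k+1$ by $X_y\ell^{-1}$, and by zero on degree $k+1$. Because the $X_y$ commute, this is an $S$-module. It is generated by $1$, which is annihilated by $\Theta$ and by the generators of $I_T$. So it is a quotient of $\K[T]/(\Theta)$, with the same part of degree $k$. It follows that $\ell$ is injective on $\K[T]/(\Theta)$ in degree $k$. By Theorem~\ref{lef}, it is also injective in lower degrees, and $\K[T]/(\Theta,\ell)$ vanishes in degree $k$.

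Each $\theta_i$ is injective on $\K[T]/(\theta_1,\dots,\theta_{i-1})$ in degrees at most $k$, since this holds for $\K[L]$. By Theorem~\ref{bs}, the regularity of $\K[T]$ is at most $k-1$.

A generic linear form has an annihilator of finite length, and dividing by it does not increase the regularity. So the annihilator of each member of $(\Theta,\ell)$, modulo the preceding members, lives in degrees at most $k-1$. There we have shown it to vanish. Thus $(\Theta,\ell)$ is a regular sequence, and $\K[T]$ is Cohen--Macaulay with Hilbert series $g(t)/(1-t)^{2k}$.

\emph{Step 2: $T$ is an $\F_2$-homology ball.}
We argue with the canonical module, as in \cite{MN}. The ideal $J=I_L/I_T$ is a maximal Cohen--Macaulay module over $\K[T]$. By the Dehn--Sommerville relations, its Hilbert series is $t^{2k}g(1/t)/(1-t)^{2k}$. Its dual $J^\vee=\Hom(J,\omega_T)$ is therefore Cohen--Macaulay with the Hilbert series of $\K[T]$, and so is generated in degrees at most $k-1$. Dualizing also gives a multigraded exact sequence
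\[0\longrightarrow\omega_T\longrightarrow J^\vee\longrightarrow\omega_L\cong\K[L]\longrightarrow0 .\]
The module $\omega_T$ vanishes in degrees at most $k$. Hence $J^\vee$ is generated by one element of degree zero, so that $J^\vee\cong\K[T]$ and $J\cong\omega_T$. Comparing squarefree degrees, we find that the top homology of $\lk_\sigma T$ has rank $0$ for $\sigma\in L$, and rank $1$ otherwise.

So $T$ is a homology ball over $\F_2$, and hence over $\Q$. In particular, it is a strongly connected orientable pseudomanifold with boundary $L$, and it has $g(1)$ facets.

\emph{Step 3: other characteristics.}
Let $\F$ be a field of arbitrary characteristic, extended so as to carry generic forms $\Theta,\ell$. Let $\mathcal B=\F[L]/(\Theta)$ and $J=\ker(\F[T]\to\F[L])$. Koszul homology gives an exact sequence
\[
(0:_{\mathcal B}\ell)(-1)\ \xrightarrow{\ \kappa\ }\ J/(\Theta,\ell)J\ \longrightarrow\ \F[T]/(\Theta,\ell).
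\]
In degree $2k$ the right term is zero, because $T$ has no top cohomology. The middle term is not zero in this degree. Indeed, for a new vertex $w$, the module $J$ is also the kernel of $\F[T\cup w*L]\to\F[w*L]$, and the first of these complexes has top cohomology while the second has none.

Hence $\kappa$ does not vanish on the socle $\mathcal B^{2k-1}$. Every nonzero ideal of the Gorenstein ring $\mathcal B$ contains the socle, so $\kappa$ is injective. As $J$ vanishes in degrees at most $k$, it follows that $\ell$ is injective on $\mathcal B^j$ for $j\le k-1$.

Consequently $\F[T]/(\Theta,\ell)$ has Hilbert series $g(t)$. Its length equals the multiplicity $g(1)$ of $\F[T]$, so $\F[T]$ is Cohen--Macaulay, of regularity at most $k-1$. The homology of every link is thus concentrated in top degree over every field, and its rank is fixed by the Euler characteristic. So $T$ is an integral homology ball. The last claim follows from Hochster's formula.
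\end{proof}

\subsection{Separating a missing face}
The balls in adjacent links need not fit together. We will charge each mismatch to a birth, and for this we need that birth to have a probability independent of the size of the link.

\begin{lem}\label{sep}
Let $T$ be as in Proposition~\ref{ball}, and let $\tau$ be a missing face of $T$ with $k$ vertices. Then there is a set $Z$ of $k+1$ vertices, disjoint from $\tau$, such that $\partial\tau$ does not bound over $\F_2$ in the subcomplex induced on the complement of $Z$.
\end{lem}

\begin{proof}
Call a complex $Y$ \emph{thin} if its induced subcomplexes have no $\F_2$-homology in degrees at least $k-1$. By Mayer--Vietoris, links in a thin complex are thin, and for a vertex $z\notin B$ the sequence
\[0\to\Hr_{k-2}((\lk_zY)[B])\to\Hr_{k-2}(Y[B])\to\Hr_{k-2}(Y[B\cup z])\]
is exact.

Let $Y$ be thin and let $Z$ be disjoint from $B$. Suppose that a nonzero class $\xi\in\Hr_{k-2}(Y[B])$ dies in $Y[B\cup z]$ for every $z\in Z$. We claim that $Z$ is a face, and that $\Hr_{k-2}((\lk_ZY)[B])\neq0$. This is clear if $Z$ is empty. Otherwise pick $z\in Z$, and lift $\xi$ to a class $\xi'$ of $(\lk_zY)[B]$. For any other $z'\in Z$, the injectivity above, applied to $B\cup z'$, shows that $\xi'$ dies in $(\lk_zY)[B\cup z']$. The claim follows by induction on $|Z|$.

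Now let $B\supseteq\tau$ be a maximal set of vertices such that $\partial\tau$ does not bound in $T[B]$, and let $Z$ be its complement. By the claim, $\Hr_{k-2}(\lk_ZT)\ne0$. Since $T$ is Cohen--Macaulay of dimension $2k-1$, this forces $|Z|=k+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{stab}}
Call a vertex $v$ of $M$ \textbf{exceptional} if
\begin{enumerate}
\item[(a)] $\lk_vM$ is not commutative, or
\item[(b)] $\lk_vM$ is commutative, but has a missing face $\tau$ with $k$ vertices that is a face of $M$.
\end{enumerate}
In case (b), take $Z$ as in Lemma~\ref{sep}. If all of $\tau$ comes before $v$ and all of $Z$ comes after $v$, then $\partial\tau$ bounds in $M_{<v}$ but not in $L_v^-$. Hence
\[\binom{2k+1}{k}\,\E\,\beta(v)\ \ge\ \binom{2k+1}{k}\frac{k!\,(k+1)!}{(2k+2)!}\ =\ \frac1{2k+2}.\]
Together with Lemma~\ref{gap}, this shows that every vertex makes a nonnegative contribution to $\gh_k(M)$ in Proposition~\ref{split}, and that every exceptional vertex contributes at least $1/(4k+6)$. So there are at most $(4k+6)\gh_k(M)$ exceptional vertices.

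Let $v$ be any other vertex. A set $\sigma\not\ni v$ lies in $\lk_v\widehat M$ if and only if its subsets of cardinality less than $k$ lie in $\lk_vM$ and its subsets of cardinality $k$ lie in $M$. Since (b) fails, the latter subsets then lie in $\lk_vM$ too. Thus $\lk_v\widehat M$ is the hull of $\lk_vM$, and Proposition~\ref{ball} applies. \qed

\section{The core}\label{sec:core}

\subsection{Assembling the fillings}
From now on, $M$ is oriented. Let $V$ be a set of vertices that contains the exceptional ones, and let $W$ be its complement. Put
\[N:=M\cup\bigcup_{w\in W}w*T_w\ \subseteq\ \widehat M,\qquad D:=N[V].\]
We call $D$ the \textbf{core}. Note that $\lk_wN=T_w$ for $w\in W$.

\begin{lem}\label{core}\leavevmode
\begin{enumerate}
\item Every face of $N$ that has at most $k+1$ vertices and is not in $M$ is a $k$-simplex of $D$. The pair $(N,M)$ is $k$-connected.
\item For $A\subseteq V$ and $i\ge k$, we have $H_i(N[A\cup W],D[A])=0$ over every field.
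\item $H_{k-1}(M;\Z)\cong H_{k-1}(N;\Z)\cong H_{k-1}(D;\Z)\oplus\Z^r$, where $r\le\gh_k(M)$.
\item $|N|\setminus|D|$ is an oriented homology $2k$-manifold with oriented boundary $|M|\setminus|D|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim follows from Theorem~\ref{stab}(2). Such a $k$-simplex $\sigma$ lies in some $T_w$. It can be pushed across $w*\sigma$ onto $w*\partial\sigma\subset M$, keeping its boundary fixed.

(2) Add the vertices of $W$ one at a time. Each step attaches a cone over an induced subcomplex of some $T_w$, so Theorem~\ref{stab}(3) applies.

(3) By (2), $H_k(N,D;\Z)=0$ and $H_{k-1}(N,D;\Z)$ is free. With (1), this gives the isomorphisms. The bound on $r$ follows from \eqref{eq:betti}, Proposition~\ref{split} and Lemma~\ref{gap}.

(4) This space is covered by the open cones over the homology balls $T_w$. Orient $w*T_w$ so that it induces the given orientation on the star of $w$ in $M$. If $w,w'\in W$ are adjacent, then the $2k$-simplices containing both form a strongly connected family. One of them has a face that is a facet of $M$ through $w$ and $w'$. Hence the two orientations agree.
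\end{proof}

\subsection{Avocation: torsion and volume}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $V$ be the set of exceptional vertices, so that $|V|\le s$. By Lemma~\ref{core}(3), the torsion of $H_{k-1}(M)$ is that of $H_{k-1}(D)$. Its order divides a nonzero minor of the boundary matrix $C_k(D)\to C_{k-1}(D)$. This matrix has at most $\binom sk$ rows, and its columns have length $\sqrt{k+1}$. Hadamard's inequality gives the first bound, as in \cite{Kalai}.

Let $c$ be the sum of the oriented $2k$-simplices of $N$ that meet $W$. By Lemma~\ref{core}(4), the cycle $z=[M]-\partial c$ is supported in $D$. We claim that a face $\sigma\in D$ with $2k$ vertices lies in $T_w$ for at most two $w\in W$.

Suppose there are three, and let $x\in\sigma$. By Lemma~\ref{core}(1), the $(2k-2)$-sphere $\lk_xM$ contains the join of three points with the $(k-2)$-skeleton of the $(2k-2)$-simplex $\sigma\setminus x$. This is a join of van Kampen--Flores complexes, and it does not embed in $S^{2k-2}$ \cite{Grunbaum}.

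So the coefficients of $z$ are at most $3$ in absolute value. The inclusion $M\to N$ is an isomorphism on fundamental groups, and therefore preserves the $\ell^1$-seminorm by Gromov's mapping theorem \cite{Gromov}. Hence $\|M\|\le\|z\|_1\le3\binom s{2k}$.
\end{proof}

\subsection{Links of the core}
In the rest of this section, \emph{bounded} means bounded in terms of $k$ and $|V|$ alone, and homology is rational.

\begin{lem}\label{links}
For every nonempty $\rho\in D$, the Betti numbers of $(\lk_\rho N)[W]$ are bounded. If $\rho\in M$, the same holds for $(\lk_\rho M)[W]$.
\end{lem}

\begin{proof}
In the sphere $\lk_\rho M$, the complex $(\lk_\rho M)[W]$ is Alexander dual to $(\lk_\rho M)[V]$, which has bounded size. This proves the second claim.

For the first, we show that the pair $(N[W\cup\rho],N[W])$ has bounded Betti numbers. In degrees above $k$, its homology agrees with that of $D[\rho]$ by Lemma~\ref{core}(2).

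For degrees at most $k$, we compare it with $(M[W\cup\rho],M[W])$. By Lemma~\ref{core}(1), it arises from this pair by adding a bounded number of $k$-cells, together with cells of higher dimension. The latter cannot raise the Betti numbers in degrees at most $k$. Moreover, an induced subcomplex is a deformation retract of the complement of the subcomplex induced on the other vertices. Duality in $M$ therefore gives
\[H_i(M[W\cup\rho],M[W])\ \cong\ H^{2k-1-i}(M[V],M[V\setminus\rho]),\]
and the right side has bounded rank.

Now filter the chain complex of $(N[W\cup\rho],N[W])$ by the intersection of a face with $\rho$. The subquotients are shifts of the augmented chain complexes of $(\lk_{\rho'}N)[W]$, one for each nonempty $\rho'\subseteq\rho$. The claim follows by induction on $|\rho|$.
\end{proof}

\subsection{Bounding the Pontryagin class}

\begin{prp}\label{pont}
Assume that $V\ne\emptyset$. There is a finite subset of $H_{k-1}(D;\Q)$, depending only on $k$ and the complex $D$, that contains a class with the same image in $H_{k-1}(N;\Q)$ as $\mathcal L_{k-1}(M)$.
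\end{prp}

\begin{proof}
Let $f:|N|\to[0,1]$ be the simplicial map that sends $V$ to $0$ and $W$ to $1$. Over $(0,1)$ it is a trivial bundle, compatibly with $M$. By Lemma~\ref{core}(4), the polyhedron $X=f^{-1}[\frac12,1]$ is thus a compact oriented homology manifold with boundary $(M\cap X)\cup f^{-1}(\frac12)$. Gluing $X$ to $M\times[0,1]$ along $(M\cap X)\times\{1\}$ gives an oriented bordism over $N$ from $M$ to the closed homology manifold
\[P:=\big(M\cap f^{-1}[0,\tfrac12]\big)\cup f^{-1}(\tfrac12).\]

Consider a face $\rho\cup\tau$ of $N$, with $\emptyset\ne\rho\subseteq V$ and $\tau\subseteq W$. Its part on which $f=\frac12$ is the product $\rho\times\tau$. Its part on which $f\le\frac12$ is combinatorially the product $\rho\times(o*\tau)$, where $o$ is an auxiliary cone point. So $P$ is PL homeomorphic to the corresponding complex of products. Projection to the first factor is a PL map $\pi:P\to D$.

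As a map to $N$, the map $\pi$ is homotopic to the inclusion, since both send each of these cells into the simplex $\rho\cup\tau$. Hence $\lambda:=\pi_*\mathcal L_{k-1}(P)$ has the required image, and it remains to confine $\lambda$ to a finite set.

Over the relative interior of a face $\rho\in D$, the map $\pi$ is a product. Its fiber $\Phi_\rho$ is $(\lk_\rho N)[W]$, with a cone over $(\lk_\rho M)[W]$ attached if $\rho\in M$. By Lemma~\ref{links}, the Betti numbers of $\Phi_\rho$ are bounded.

The following choices depend only on $D$ and $k$. Let $x$ run through a basis of $H^{k-1}(D;\Q)$, and let $a$ be large. By Serre's theorem on cohomotopy in the stable range (see \cite[\S20]{MS}), there is a map $\varphi_x:D\times S^a\to S^{k-1+a}$ that pulls the fundamental class back to $c_x\,x\times u_a$. Here $c_x\ne0$, and $u_a$ is the fundamental class of $S^a$. Make $\varphi_x$ simplicial on a triangulation in which all the sets $\rho\times S^a$ are subcomplexes. Over the interior of a fixed facet of the target, the fibers of $\varphi_x$ are polyhedral complexes with a fixed number of cells. Each open cell lies over a single open face of $D$.

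The corresponding fiber of $\varphi_x\circ(\pi\times\mathrm{id})$ is therefore partitioned into a fixed number of pieces of the form $(\text{open cell})\times\Phi_\rho$. By the exact sequences for cohomology with compact supports, its total Betti number is bounded in terms of $D$ and $k$. So is its signature, which for almost every fiber equals $\pm c_x\langle x,\lambda\rangle$. As signatures are integers, only finitely many $\lambda$ are possible.
\end{proof}

\section{Proof of the main theorem}\label{sec:fin}

\subsection{Highly connected manifolds up to finite ambiguity}
The next statement is a weak form of classical classification results, compare \cite{Wall}. We include a proof in the PL category, using Kreck's normal smoothings \cite{Kreck}.

\begin{prp}\label{class}
Let $k\ge3$, let $G$ be a finitely generated abelian group, and let $\lambda\in G\otimes\Q$. Only finitely many oriented PL $(2k-1)$-manifolds $M$ satisfy conditions (1) and (2) of Theorem~\ref{main} and admit an isomorphism $H_{k-1}(M)\cong G$ that takes $\mathcal L_{k-1}(M)$ to $\lambda$.
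\end{prp}

\begin{proof}
Duality identifies $H_k(M)$ with $\Hom(G,\Z)$. Let $K$ be the wedge of a Moore space of type $(G,k-1)$ with one $k$-sphere for each element of a basis of $\Hom(G,\Z)$. By the Hurewicz theorem, there is a map $K\to M$ that induces the given identifications on $H_{k-1}$ and $H_k$. It is $k$-connected.

Let $\xi:K\to\BSPL$ be the pullback of the stable normal bundle. Its rational Pontryagin classes are determined by $\lambda$ and condition (2). So there are finitely many possibilities for $\xi$, and we fix one. Factor it as $K\to B\to\BSPL$, where the first map is $k$-connected, and the second is a fibration that is injective on $\pi_k$ and bijective on the higher homotopy groups. By obstruction theory, $K\to B$ extends to a lift $M\to B$ of the normal bundle. This lift is again $k$-connected.

The bordism group of such lifts in dimension $2k-1$ is finitely generated, and rationally it is $H_{2k-1}(B;\Q)$. The map $B\to K(G,k-1)\times\BSPL$ is injective on homotopy groups. Hence $B$ is rationally a product of Eilenberg--MacLane spaces, whose degrees are $k-1$, $k$, or larger multiples of four. It follows that $H^{2k-1}(B;\Q)$ is spanned by products of classes of degrees $k-1$ and $k$. The values of these products on $[M]$ are determined by our identifications. So only finitely many bordism classes occur.

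Let $M_1$ and $M_2$ be bordant over $B$ by a $2k$-manifold $C$. After surgery below the middle dimension, $C\to B$ is $k$-connected. Then $H_i(C,M_2)=0$ for $i<k$, and by duality $H^i(C,M_1)=0$ for $i>k$, with any coefficients. The homotopy fiber of $M_1\to B$ is $(k-1)$-connected. Therefore all obstructions to a retraction $C\to M_1$ over $B$ vanish.

The restriction $M_2\to M_1$ of such a retraction has degree one, preserves the stable normal bundles, and is an isomorphism on $H_{k-1}$. By duality it is an isomorphism on all homology, and so a homotopy equivalence. Finally, by Browder--Novikov theory \cite{Browder}, a simply connected homotopy type of dimension at least five contains only finitely many PL manifolds with a given stable normal bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider a triangulation of $M$ with $g_k\le m$. By condition (1), $\gh_k=g_k$. By Theorem~\ref{stab}, we can choose $V$ nonempty with $|V|\le(4k+6)m+1$. Hence there are finitely many possibilities for the core $D$. By Lemma~\ref{core}(3) and Proposition~\ref{pont}, there are then finitely many possibilities for the pair $(H_{k-1}(M),\mathcal L_{k-1}(M))$, up to isomorphism. Proposition~\ref{class} finishes the proof.
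\end{proof}

\subsection{Avocation: both hypotheses are needed}\label{sec:sharp}
Let $X$ be a compact PL $2k$-manifold built from handles of index at most $k-1$. By \cite{AB}, it has a triangulation in which every interior face has at least $k+2$ vertices. Then $g_k(\partial X)=h_k(X)$ and $h_{k+1}(X,\partial X)=0$. The Dehn--Sommerville relation
\[h_{k+1}(X,\partial X)=h_k(X)+(-1)^k\binom{2k+1}{k}\widetilde\chi(X),\]
where $\widetilde\chi$ is the reduced Euler characteristic, now gives
\[g_k(\partial X)=(-1)^{k-1}\binom{2k+1}{k}\widetilde\chi(X).\]

First, let $X$ be an orientable thickening of the Moore space $S^{k-2}\cup_pe^{k-1}$. Its boundary is $(k-3)$-connected, has $H_{k-2}\cong\Z/p$, satisfies condition (2), and has a triangulation with $g_k=0$. As $p$ is arbitrary, the connectivity in Theorem~\ref{main} cannot be lowered.

Second, let $k\equiv1\pmod4$, and let $X$ be the disk bundle of a vector bundle of rank $k+1$ over $S^{k-1}$. Its boundary is $(k-2)$-connected and has a triangulation with $g_k=\binom{2k+1}{k}$. As the bundle varies, the Pontryagin class takes infinitely many values on a generator of $H_{k-1}(\partial X)\cong\Z$. So condition (2) cannot be omitted.

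\end{document}
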